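\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*),leftmargin=*}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lem}[defn]{Lemma}

\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\Sa}{\mathfrak{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Xan}{X^{\an}}
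\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\title[A uniform Poincar\'e lemma on Berkovich spaces]{Acyclic domains and a uniform Poincar\'e lemma for real-valued forms on Berkovich spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jell proved that a $d''$-closed $(p,q)$-form with $q>0$ on a Berkovich space is exact near each point, on a neighbourhood which depends on the form. We compute the Dolbeault cohomology of a basis of open neighbourhoods of every point of the analytification of an arbitrary variety. This gives a Poincar\'e lemma with neighbourhoods independent of the form in a range of bidegrees containing all $q>p$, and a necessary and sufficient condition in the other bidegrees. If the residue field is not algebraic over a finite field, we find all points which have a basis of acyclic neighbourhoods. We also show that $H^{p,0}$ is finite dimensional for every variety.
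\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The real-valued $(p,q)$-forms of Chambert-Loir and Ducros \cite{CLD} give every Berkovich space a Dolbeault cohomology $H^{p,q}$. Its study rests on the Poincar\'e lemma of Jell \cite[Theorem 4.5]{Jel16}, by which a $d''$-closed $(p,q)$-form with $q>0$ is exact on some neighbourhood of each point. This neighbourhood comes from a tropical chart in which the form is defined, so it depends on the form. As Jell points out in \cite[\S4.2]{Jel16}, the lemma therefore provides no acyclic domains, and the usual proof of finite dimensionality is not available. Acyclic domains were later found on smooth curves. Jell and Wanner \cite{JW} found them away from the points of positive genus, and Jell \cite{Jel19} found them everywhere if the Jacobians of the residue curves are torsion groups. In higher dimension we know only of the case $p=0$, which follows from local contractibility \cite{Ber99,HL}.

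In this paper we construct such domains on all varieties, singular or not, and determine where they cannot exist. Let $K$ be an algebraically closed field, complete for a non-trivial non-archimedean absolute value, with residue field $k$. Let $X$ be a variety over $K$. For $x\in\Xan$ let $\kappa_x$ be the residue field of the valued field $\HH(x)$, let $s(x)$ be its transcendence degree over $k$, and let $t(x)$ be the rational rank of $|\HH(x)^\times|/|K^\times|$. Our main result (Theorem \ref{main}) is that $x$ has a basis of open neighbourhoods $W$ with
\[
H^{p,q}(W)\cong\bigoplus_{I\subset\{1,\dots,t(x)\}}H_T^{p-|I|,q}(U).
\]
Here $U$ is a smooth $k$-variety of dimension $s(x)$, depending on $W$, with $k(U)\subset\kappa_x$, and $H_T^{p,q}(U)$ is the cohomology of an explicit Gersten complex. In particular
\[
H^{p,q}(W)=0\qquad\text{if }q>\min(p,s(x))\text{ or }p>s(x)+t(x).
\]

We say that the \emph{uniform Poincar\'e lemma} holds at $x$ if the neighbourhood in the Poincar\'e lemma can be chosen independently of the form. Theorem \ref{criterion} gives a necessary and sufficient condition for this in each bidegree. If $k$ is not algebraic over a finite field, then $x$ has a basis of acyclic neighbourhoods if and only if every finitely generated subextension of $\kappa_x/k$ is isomorphic to $k$ or $k(T)$. At all other points, for example at the Gauss point of $\A^2$, the uniform Poincar\'e lemma fails (Theorem \ref{classification}). If $k$ is algebraic over a finite field, we verify the condition for $p\le1$ and for $q\ge s(x)$. We do not decide it in the remaining cases. Already in the bidegrees $(q,q)$, its general validity is equivalent to the open conjecture that all Chow groups of $k$-varieties have finite rank (Theorem \ref{finitefield}).

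Jell also showed that $H^{0,q}(\Xan)$ is finite dimensional \cite[Theorem 4.9]{Jel16}. For $H^{p,0}(\Xan)$ this was proved for proper $X$ and $p\in\{1,\dim X\}$ in \cite[Proposition 3.4.11]{JelTh}. Liu \cite{Liu19} proved it for smooth proper $X$ defined over $k_0(\!(T)\!)$, with $k_0$ finite or of characteristic zero. We prove it for all $X$, $K$ and $p$, and we show that no bidegree with $p,q\ge1$ has this property. If $k$ is algebraic over a finite field, we also obtain that all $H^{1,q}(\Xan)$ are finite dimensional (Theorem \ref{finite}). The case of $H^{1,1}$ for smooth proper varieties over $\mathbb{C}_p$ is due to Liu \cite{Liu20}.

In Section \ref{secsymbols} we describe closed $(p,0)$-forms by symbols and treat families of discs and annuli. The link with Milnor $K$-theory is due to Liu \cite{Liu20}. The description of the stalks follows Mikami \cite{Mik} and is close to results of Ducros \cite{Duc12}. In Section \ref{sectubes} we compute the cohomology of tubes in smooth models, which is the analogue of Mikami's main theorem over trivially valued fields. We then show that a compact semialgebraic set has open neighbourhoods with the same cohomology. For \'etale cohomology, results of this kind go back to Huber, see \cite{Ito}. Section \ref{secmain} contains the main theorems. The idea of reducing to Abhyankar points by fibrations in discs is taken from Berkovich \cite[Chapter 2]{Ber07}.

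\section{Closed forms and symbols}\label{secsymbols}

Throughout, $K$ and $k$ are as in the introduction and $K^\circ$ is the valuation ring of $K$. A variety is an integral separated scheme of finite type. Finite disjoint unions of varieties are treated componentwise. We write $\mathscr{A}^{p,q}$ for the sheaf of $(p,q)$-forms and use the operator $d''$, so our $H^{p,q}$ is the group $H^{q,p}_{d'}$ of \cite{Jel16}.

\subsection{Semialgebraic sets}

\begin{defn}
Let $X$ be an affine variety over $K$. A subset of $\Xan$ is \emph{semialgebraic} if it is a finite Boolean combination of sets $\{|f|\le|g|\}$ with $f,g\in\OO(X)$. For $x\in\Xan$ we denote by $\Sa(x)$ the set of compact semialgebraic subsets containing $x$.
\end{defn}

\begin{rem}\label{QE}
\begin{enumerate}
\item The theory of algebraically closed non-trivially valued fields eliminates quantifiers. Hence a semialgebraic set $A$ has a well defined set of points $A(C)$ in every algebraically closed valued extension $C$ of $K$, of any rank, and first order statements about these sets do not depend on $C$. A first order condition on a point of $X$ defines a semialgebraic set. In particular images under morphisms are semialgebraic, cf.\ \cite{Duc03}.
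\item The members of $\Sa(x)$ need not be neighbourhoods of $x$. Every semialgebraic set containing $x$ contains a member of $\Sa(x)$. To see this, replace strict inequalities $|f|<|g|$ by $|f|\le|c|$ and $|c'|\le|g|$ for suitable constants with $|c|<|c'|$, and bound a set of generators of $\OO(X)$. The same then holds for every neighbourhood of $x$.
\end{enumerate}
\end{rem}

\subsection{The sheaf of closed forms}

\begin{defn}\label{defF}
Let $L$ be a field with an absolute value extending that of $K$. A \emph{refinement} of $L$ is a Krull valuation $w$ whose ring satisfies $K^\circ\subset\OO_w\subset L^\circ$. We put $\Gamma_w:=(w(L^\times)/w(K^\times))\otimes_\Z\R$ and
\[
F^p(L):=\operatorname{im}\Big(\Lambda^p(L^\times\otimes_\Z\R)\to\prod_w\Lambda^p\Gamma_w\Big),
\]
where $w$ runs over all refinements. The image of $f_1\wedge\dots\wedge f_p$ is the \emph{symbol} $\{f_1,\dots,f_p\}$.
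\end{defn}

\begin{lem}\label{lemF}
\begin{enumerate}
\item The algebra $F^\bullet(L)$ is a quotient of the Milnor $K$-theory $K^M_\bullet(L)_\R$. We have $\{f\}=0$ if $f\in K^\times$ or $|f-1|<1$.
\item For a valued extension $L'/L$ the map $F^p(L)\to F^p(L')$ is well defined and injective. It is bijective if $L'/L$ is purely inseparable or $L'$ is the completion of $L$.
\item If $L$ is complete and $L'/L$ is finite Galois with group $G$, then $F^p(L)=F^p(L')^G$.
\end{enumerate}
\end{lem}
\begin{proof}
For every valuation we have $w(a)=0$ or $w(1-a)=0$ or $w(a)=w(1-a)$. This gives the Steinberg relation, and the rest of (i) is clear.

Refinements correspond to valuations of the residue field which are trivial on $k$. So the refinements of $L$ are exactly the restrictions $w$ of refinements $w'$ of $L'$, and $\Gamma_w\to\Gamma_{w'}$ is injective. This proves injectivity in (ii). Surjectivity follows from the use of real coefficients, respectively from (i).

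In $K^M_p(L')$ the norm followed by restriction is $\sum_{\sigma\in G}\sigma$. This implies (iii).
\end{proof}

\begin{prop}\label{stalk}
Let $X$ be a variety and let $\FF^p$ be the sheaf of $d''$-closed $(p,0)$-forms on $\Xan$. For $x\in\Xan$ there is an isomorphism
\[
F^p(\HH(x))\to\FF^p_x,\qquad\{f_1,\dots,f_p\}\mapsto d'\log|f_1|\wedge\dots\wedge d'\log|f_p|.
\]
\end{prop}
\begin{proof}
We may take $X$ affine and shrink it around $x$. Let $\mathfrak p\subset\OO(X)$ be the prime ideal below $x$ and $L$ its residue field, so that $F^p(L)=F^p(\HH(x))$. A $d''$-closed $(p,0)$-superform on a polyhedral complex has locally constant coefficients on each polyhedron. Near a point it thus agrees with the constant superform given by its value there. Hence every element of $\FF^p_x$ is the pullback $f^*\omega$ of some $\omega\in\Lambda^p(\R^l)^*$ along $\log|f|$, for a tuple $f=(f_1,\dots,f_l)$ of units. The pair $(f,\omega)$ also defines an element of $F^p(L)$, and all elements arise in this way. We have to show that the two elements vanish simultaneously.

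Call an affine subspace $N\subset\R^l$ \emph{null} if $\omega$ restricts to zero on $N$ and $N$ is cut out by equations $\langle\nu,\cdot\rangle=\log|c|$ with $\nu\in\Z^l$ and $c\in K^\times$. The condition $\log|f|\in N$ consists of equations $|f^\nu|=|c|$, so it makes sense for valuations of any rank. A form given on a tropical chart is zero only if the superform is zero \cite[Proposition 5.6]{Gub}. Thus $f^*\omega$ vanishes near $x$ if and only if $\log|f|$ maps some neighbourhood of $x$ into a finite union of null subspaces. On the other hand the image of $(\R^l)^*$ in $\Gamma_w$ is the quotient by the span of those $\nu$ with $w(f^\nu)\in w(K^\times)$. So $\omega$ maps to zero in $\Lambda^p\Gamma_w$ if and only if $w$ satisfies $\log|f|\in N$ for some null $N$.

Suppose that $f^*\omega$ vanishes near $x$. The neighbourhood above may be defined by finitely many strict inequalities. Every refinement $w$ of $L$ satisfies them. By Remark \ref{QE} it then satisfies $\log|f|\in N$ for some null $N$.

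Suppose that $f^*\omega$ does not vanish near $x$. Consider the conditions $|g|<|h|$ for all $g,h\in\OO(X)$ with $|g(x)|<|h(x)|$, and the conditions $\log|f|\notin N$ for all null $N$. Any finitely many of them can be satisfied. By the compactness theorem all of them hold at some point $\xi$ of $X$ with values in a valued extension of $K$. For $g\in\mathfrak p$ and $h\notin\mathfrak p$ we have $|g(\xi)|<|h(\xi)|$. Hence $h\mapsto|h(\xi)|$, for $h\notin\mathfrak p$, defines a valuation $w$ of $L$. Its maximal ideal contains that of $L^\circ$, so $w$ is a refinement. By construction $\omega$ does not map to zero in $\Lambda^p\Gamma_w$.
\end{proof}

\begin{rem}
Let $Y$ be a good analytic space over a complete extension of $K$. We define $\FF^p$ on $Y$ as the sheaf of families in $\prod_yF^p(\HH(y))$ which are locally linear combinations of symbols of invertible functions. By Lemma \ref{lemF}(ii), the vanishing at $y$ of a combination of symbols in $f_1,\dots,f_l$ can be tested at the image of $y$ in $(\G_{m,K}^l)^{\an}$. So it is an open condition by Proposition \ref{stalk}, and again $\FF^p_y=F^p(\HH(y))$. In particular $\FF^p$ is compatible with restriction to closed subspaces, analytic domains and fibres.

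For a locally closed subset $A$ we put $H^{p,q}(A):=H^q(A,\FF^p)$ and $H_c^{p,q}(A):=H^q_c(A,\FF^p)$. By Jell's Poincar\'e lemma $\mathscr{A}^{p,\bullet}$ is a soft resolution of $\FF^p$ on $\Xan$. For paracompact open subsets of $\Xan$ we therefore recover Dolbeault cohomology, and for compact subsets the cohomology of germs of forms.
\end{rem}

\begin{lem}\label{descent}
Let $f\colon X'\to X$ be a morphism of varieties.
\begin{enumerate}
\item Let $f$ be a torsor under a finite group $G$, possibly followed by a finite radicial surjection. Then $H_c^{p,q}(A)=H_c^{p,q}(f^{-1}A)^G$ for all locally closed $A\subset\Xan$. In particular $f^*$ is injective on these groups for every finite \'etale surjection $f$. For dominant generically finite $f$ it is injective after replacing $X$ by a dense open subset.
\item Let $X$ and $X'$ be affine, and let $A'\subset X'^{\an}$ be compact and semialgebraic. If $f$ is injective on $A'(K)$, then $A'\to f(A')$ is a homeomorphism inducing purely inseparable extensions of completed residue fields. Hence it identifies the sheaves $\FF^p$.
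\end{enumerate}
\end{lem}
\begin{proof}
In (i) the functor $f_*$ is exact, and $\FF^p=(f_*\FF^p)^G$ by Lemma \ref{lemF}. The other claims in (i) follow by passing to a normal closure.

In (ii) the map $f$ is injective on $A'(C)$ for all $C$. For $y\in f(A')$, the fibre of $A'$ over $y$ therefore has exactly one point over the algebraic closure of $\HH(y)$, and no further point over any larger field. This point is fixed by all automorphisms over $\HH(y)$. It remains to note that a continuous bijection of compact spaces is a homeomorphism.
\end{proof}

\subsection{Families of discs and annuli}

Let $\E$ be the closed and $\D$ the open unit disc. For $P\subset\R_{>0}^l$ let $\T(P)$ be the set of points of $(\G_m^l)^{\an}$ with $(|T_1|,\dots,|T_l|)\in P$. For subsets $A$, $A'$ of two analytic spaces, $A\times A'$ denotes the set of points of the product space lying over both. We write $\{T_I\}$ for the symbol of the $T_i$ with $i\in I$.

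\begin{lem}\label{line}
Let $L$ be a complete extension of $K$ and $r>0$. On the subsets $\{|T|\le r\}$ and $\{|T|=r\}$ of $\A_L^{1,\an}$ the sheaf $\FF^p$ has no higher cohomology. Its sections are $F^p(L)$, respectively $F^p(L)\oplus\{T\}F^{p-1}(L)\cong F^p(L)\oplus F^{p-1}(L)$.
\end{lem}
\begin{proof}
The base change of a compact set to the completed algebraic closure is the projective limit of its base changes to finite extensions, and $\FF^p$ is the corresponding inductive limit. As in Lemma \ref{descent}(i), the cohomology over $L$ is then obtained by taking Galois invariants. So we may assume that $L$ is algebraically closed.

For $z\in\A_L^{1,\an}$, the quotient of $\HH(z)^\times$ by $L^\times$ and by the $f$ with $|f-1|<1$ has a basis $(T-a)_{a\in I_z}$. Here $I_z$ is empty if $z$ is of type $1$ or $4$, and consists of one centre if $z$ is of type $3$. If $z$ is of type $2$, it contains one point of each residue class of the closed disc defined by $z$. We claim that
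\begin{equation}\label{milnor}
F^p(L)\oplus\bigoplus_{a\in I_z}F^{p-1}(L)\to F^p(\HH(z)),\qquad(\beta,(\gamma_a))\mapsto\beta+\sum_a\{T-a\}\gamma_a
\end{equation}
is bijective. It is surjective by the Steinberg relations $\{\frac{T-a}{b-a},\frac{T-b}{a-b}\}=0$.

Let $a\in I_z$. Every refinement $w$ of $L$ extends to a refinement $w'$ of $\HH(z)$ with $w'(T-a)\notin w(L^\times)$ and $w'(T-b)\in w(L^\times)$ for all other $b\in I_z$. In type $3$ any extension will do. In type $2$ the residue field is a rational function field over $\widetilde L$, and we compose the order at the point given by $a$ with the valuation of $\widetilde L$ given by $w$. Since $w(L^\times)$ is divisible, the class of $T-a$ in $\Gamma_{w'}$ does not lie in $\Gamma_w$. So for an element of the kernel of \eqref{milnor}, each $\gamma_a$ vanishes at every $w$. Hence all $\gamma_a$ are zero, and then so is $\beta$.

Let $\mathscr N$ be the sheaf of $d''$-closed $(1,0)$-forms on $\A_L^{1,\an}$, with $L$ as ground field. Its stalks are given by \eqref{milnor} for $K=L$ and $p=1$. We obtain an exact sequence
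\[
0\to\underline{F^p(L)}\to\FF^p\to\mathscr N\otimes_\R F^{p-1}(L)\to0 .
\]
By \cite[Theorem 3]{JW} the sheaf $\mathscr N$ has no higher cohomology on open discs and open annuli, and its sections there are $0$, respectively $\R\,d'\log|T|$. Passing to the limit gives the same for our two compact sets. They are contractible, so the lemma follows.
\end{proof}

\begin{prop}\label{kunneth}
Let $A\subset\Xan$ and $P\subset\R^l_{>0}$ be locally closed.
\begin{enumerate}
\item The pullback $H_c^{p,q}(A)\to H_c^{p,q}(A\times\E)$ is an isomorphism.
\item Multiplication by the symbols $\{T_I\}$ gives an isomorphism
\[
\bigoplus_{I\subset\{1,\dots,l\}}\ \bigoplus_{i+j=q}H_c^{p-|I|,i}(A)\otimes H_c^j(P,\R)\cong H_c^{p,q}(A\times\T(P)).
\]
\item Let $\partial$ be the boundary map for $\E=\D\sqcup\T(\{1\})$. Then $\alpha\mapsto\partial(\{T\}\alpha)$ is an isomorphism $H_c^{p-1,q-1}(A)\to H_c^{p,q}(A\times\D)$.
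\end{enumerate}
\end{prop}
\begin{proof}
Part (i) follows from Lemma \ref{line} and proper base change. The map $\pi$ from $A\times\T(P)$ to the topological product of $A$ and $P$ is proper. Applying Lemma \ref{line} to its fibres, one variable at a time, gives $R\pi_*\FF^p=\bigoplus_I\{T_I\}\operatorname{pr}_A^{-1}\FF^{p-|I|}$. So (ii) follows from the K\"unneth formula. Part (iii) follows from (i), (ii) and the long exact sequence.
\end{proof}

\section{The cohomology of tubes and of semialgebraic sets}\label{sectubes}

In this section $K^\circ$-schemes are separated and of finite presentation. For such a scheme $\cX$ and a subscheme $Z\subset\cX_k$, the \emph{tube} $\tube Z\subset\cX_K^{\an}$ is the set of points whose reduction exists and lies in $Z$. Tubes of open subsets are compact. A \emph{lift} of a smooth $k$-variety $U$ is a connected smooth $K^\circ$-scheme $\cU$ with special fibre $U$.

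\subsection{Tubes in smooth models}

\begin{rem}\label{tubes}
We use the following standard facts.
\begin{enumerate}
\item An \'etale morphism of $K^\circ$-schemes which maps $Z'$ isomorphically onto $Z$ induces an isomorphism $\tube{Z'}\to\tube Z$ \cite[Lemma 4.4]{Ber99}. Suppose that two \'etale $\cX$-schemes contain subschemes of their special fibres which are isomorphic over $\cX$. Then the two tubes are isomorphic, by way of the fibre product.
\item If $\cX$ is affine, every affine \'etale $\cX_k$-scheme is the special fibre of an affine \'etale $\cX$-scheme. So smooth $k$-varieties locally have affine lifts.
\item In a lift of $U$ a unique point $\eta_U$ reduces to the generic point. The field $\HH(\eta_U)$ has residue field $k(U)$ and value group $|K^\times|$. If $U$ is affine, then $\tube U$ is affinoid and $\eta_U$ is its supremum norm \cite[Proposition 2.4.4]{Ber90}.
\end{enumerate}
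\end{rem}

\begin{defn}[Mikami \cite{Mik}]
For an extension $\kappa/k$ let $K_T^p(\kappa)$ be defined like $F^p(L)$, with $L/K$ replaced by the trivially valued extension $\kappa/k$. For a smooth $k$-variety $U$ let $C^{p,\bullet}(U)$ be the quotient of the Gersten complex of real Milnor $K$-theory with terms
\[
C^{p,q}(U):=\bigoplus_{\operatorname{codim}z=q}K_T^{p-q}(k(z)).
\]
We denote its cohomology by $H_T^{p,q}(U)$.
\end{defn}

That the differentials pass to this quotient is shown in \cite{Mik}. It is a local statement, so it also follows from the next proof. Remark \ref{tubes}(iii) gives $F^p(\HH(\eta_U))=K_T^p(k(U))$. We have $K_T^0(\kappa)=\R$, and $K_T^p(\kappa)=0$ for $p>\operatorname{trdeg}(\kappa/k)$ by Abhyankar's inequality. Therefore
\begin{equation}\label{range}
H_T^{p,q}(U)=0\ \text{ unless }\ q\le p\le\dim U,\qquad H_T^{q,q}(U)=\CH^q(U)_\R .
\end{equation}

\begin{prop}\label{gersten}
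Let $\cU$ be a lift of $U$. There are isomorphisms $H^{p,q}(\tube U)\cong H_T^{p,q}(U)$, compatible with restriction to open subsets of $U$. For $q=0$ the isomorphism takes a section to its germ at $\eta_U$.
\end{prop}
\begin{proof}
For $U'\subset U$ open let $\mathcal G^q(U')$ be the space of sections of $\mathscr{A}^{p,q}$ over the compact set $\tube{U'}$. Sections glue along finite closed covers and $\mathscr{A}^{p,q}$ is soft. Hence $\mathcal G^\bullet$ is a complex of flasque Zariski sheaves on $U$. Its cohomology with supports in a locally closed subset $Z$ is $H_c^{p,q}(\tube Z)$. A unit on an affine open $U'$ lifts to a unit $f$ on $\tube{U'}$, and $\{f\}$ does not depend on the lift. This defines a morphism $\mathcal K^M_{p,\R}\to\mathcal G^\bullet$ from the Milnor $K$-sheaf.

The Gersten complex resolves $\mathcal K_p^M$ \cite{Ker}. So for a point $z$ of codimension $e$ we get a map of local cohomology groups
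\begin{equation}\label{local}
K^M_{p-e}(k(z))_\R=H_z^e(\mathcal K^M_{p,\R})\to H_z^e(\mathcal G^\bullet).
\end{equation}
We claim that $H^q_z(\mathcal G^\bullet)=0$ for $q\ne e$, and that \eqref{local} identifies its target with the quotient $K_T^{p-e}(k(z))$.

Let $Z$ be a small affine dense open subset of the closure of $z$. Near $z$ there is an \'etale map $\cU\to\A^d\times\A^e$ such that $Z$ is the preimage of $\A_k^d\times\{0\}$. Let $\mathcal Z$ be a lift of $Z$ which is \'etale over $\A^d$. By Remark \ref{tubes}(i) we may replace $\cU$ by $\mathcal Z\times\A^e$, compatibly with \eqref{local}. The tube of $Z$ is now the product of its tube in $\mathcal Z$ with $\D^e$. As $Z$ shrinks, its tubes in $\mathcal Z$ have intersection $\{\eta_Z\}$. Proposition \ref{kunneth}(iii) thus gives
\[
H_z^q(\mathcal G^\bullet)\cong H^{p-e,q-e}(\{\eta_Z\}).
\]
This is $K_T^{p-e}(k(z))$ for $q=e$ and zero otherwise. Let $\alpha$ be a symbol of units on $Z$. On both sides of \eqref{local}, the class corresponding to $\alpha$ is, up to sign, the image of the section $\{T_1,\dots,T_e\}\alpha$ over $Z\times\G_m^e$ under the boundary maps along $T_1=0,\dots,T_e=0$. This proves the claim.

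The coniveau spectral sequence of $\mathcal G^\bullet$ therefore consists of a single row. This row is the quotient $C^{p,\bullet}(U)$ of the Gersten complex.
\end{proof}

\subsection{Neighbourhoods of compact semialgebraic sets}

By an \emph{open polyhedron} we mean a non-empty subset of $\R^l_{>0}$ defined by finitely many inequalities $r^\nu<c$ with $\nu\in\Z^l$ and $c>0$.

\begin{lem}\label{monomial}
Let $U$ be a smooth affine $k$-variety with a lift and let $\Omega$ be an open polyhedron. Every invertible analytic function $g$ on $\tube U\times\T(\Omega)$ satisfies $|g|=c|T^\nu|$ for some $c>0$ and $\nu\in\Z^l$.
\end{lem}
\begin{proof}
Write $g=\sum g_\nu T^\nu$. For $r\in\Omega$ the supremum norm $\max_\nu|g_\nu(\eta_U)|r^\nu$ on $\tube U\times\T(\{r\})$ is multiplicative, so $|g|$ is constant on this set. Thus $\log|g|$ is a convex function of $\log r$, which is locally piecewise affine with integral slopes. The same holds for $1/g$, so this function is affine.
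\end{proof}

\begin{defn}
Let $\cX$ be a $K^\circ$-scheme and $X\subset\cX_K$ an open subscheme. A \emph{chart} of $(\cX,X)$ at $z\in\cX_k$ is an affine \'etale neighbourhood $(\cV,z')$ of $z$ with a closed subscheme $S\subset\cV_k$ containing $z'$ and a morphism $\cV\to\cS\times\A^l$, subject to the following conditions. The scheme $\cS$ is an affine lift of a smooth variety, and $S\to\cS_k$ is an isomorphism. The part $\tube S^\circ$ of $\tube S$ lying over $X$ is mapped isomorphically onto $\tube{\cS_k}\times\T(\Omega)$ for an open polyhedron $\Omega$.
\end{defn}

\begin{lem}\label{charts}
For every variety $X$ there are a proper $K^\circ$-scheme $\cX$, a smooth open subvariety $X'\subset\cX_K$ and a dominant generically finite morphism $X'\to X$ such that $(\cX,X')$ has a chart at every point.
\end{lem}
\begin{proof}
Let $n=\dim X$. By \cite[Theorem 5.9]{dJ97} there is a tower of projective semistable curves $\cX_n\to\dots\to\cX_0=\Spec K^\circ$, each with finitely many disjoint sections into its smooth locus, with the following properties. Put $X_0=\Spec K$, and let $X_i$ be the preimage of $X_{i-1}$ minus the sections. Then $\cX_i$ is smooth over $X_{i-1}$, and there is a dominant generically finite morphism $X_n\to X$. Here, as in \cite[Lemma 9.2]{Ber99}, de Jong's theorem is applied to a compactification of $X$ over a finitely generated subring of $K^\circ$. The resulting alteration of the base has a $K^\circ$-point over the given one, because it is proper and $K$ is algebraically closed.

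We first note that if $\cV$ is a chart, then every \'etale neighbourhood $\cV'\to\cV$ is refined by a chart. We may assume that $\cV'$ is affine and that the preimage $S'$ of $S$ is irreducible. Lift $S'\to\cS_k$ to an \'etale map $\cS'\to\cS$. Then $\cV\times_\cS\cS'$ is a chart by base change. By Remark \ref{tubes}(i) so is $\cV'\times_\cS\cS'$, with the diagonal copy of $S'$.

We show by induction that $(\cX_i,X_i)$ has a chart at each point $z$. By the previous paragraph we may work \'etale locally. So we may assume that $\cX_i$ has one of the following forms over a chart $\cV$ of $(\cX_{i-1},X_{i-1})$.

If $z$ lies in the smooth locus and on no section, then $\cX_i=\cV\times\A^1$. We take $S\times\A^1$, $\cS\times\A^1$ and $\Omega$.

If $z$ lies on a section, then $\cX_i=\cV\times\A^1$ with the zero section. We take $S\times\{0\}$, $\cS$ and $\Omega\times(0,1)$.

If $z$ is a node, then $\cX_i=\{uv=a\}\subset\cV\times\A^2$, where $u$, $v$ and $a\in\OO(\cV)$ vanish at $z$. Since $\cX_i$ is smooth over $X_{i-1}$, we may assume that $a$ is invertible over $X_{i-1}$. By Lemma \ref{monomial} we have $|a|=c|T^\nu|$ on $\tube S^\circ$. As $a$ vanishes at one point of $S$, we get $cr^\nu<1$ for all $r\in\Omega$, and hence $a$ vanishes on $S$. We take $S\times\{(0,0)\}$, $\cS$, the additional coordinate $u$ and the polyhedron $\{(r,r')\mid r\in\Omega,\ cr^\nu<r'<1\}$.
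\end{proof}

\begin{thm}\label{tame}
Let $X$ be a variety and $g_1,\dots,g_m\in\OO(X)$. Let $\varphi\colon\R_{\ge0}^m\to\R$ be continuous and semialgebraic in the sense of real algebraic geometry, and put $\rho:=\varphi(|g_1|,\dots,|g_m|)$. There is a finite set $\Sigma\subset\R$ such that
\[
H_c^{p,q}(\{a<\rho\le b\})=0
\]
for all $p,q$ and all intervals $(a,b]$ disjoint from $\Sigma$.
\end{thm}
\begin{proof}
We use induction on $\dim X$. By the long exact sequence for compact supports and the induction hypothesis, the statement for $X$ is equivalent to the statement for any dense open subset. So we may assume that each $g_i$ is zero or invertible. By Lemma \ref{descent}(i) it then suffices to treat the variety $X'$ of Lemma \ref{charts}. A filtration of $\cX_k$ by closed subsets gives a filtration of $X'^{\an}$ by open subsets. By noetherian induction it is thus enough to prove the statement for $\tube Z\cap X'^{\an}$, where $Z$ is a small dense open subset of the closure of a given point $z\in\cX_k$.

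Let $(\cV,z')$ be a chart at $z$. Lifting the minimal polynomial of a generator of $k(z')/k(z)$ gives a finite \'etale cover of a Zariski neighbourhood of $z$, with fibre $\Spec k(z')$ over $z$. For small $Z$, the preimage of $Z$ in this cover is isomorphic over $\cX$ to a subscheme of $S$. By Remark \ref{tubes}(i), the preimage of $\tube Z\cap X'^{\an}$ is then isomorphic to $A\times\T(\Omega)$ for a locally closed subset $A\subset\tube{\cS_k}$. By Lemma \ref{descent}(i) it suffices to treat this product.

By Lemma \ref{monomial}, $\rho$ is the pullback of a continuous real semialgebraic function $\psi\colon\Omega\to\R$. By Hardt's theorem \cite[Theorem 9.3.2]{BCR}, $\psi$ is a trivial fibration over each interval which avoids a certain finite set. For such an interval $P:=\psi^{-1}((a,b])$ is homeomorphic to $\psi^{-1}(b)\times(a,b]$, so $H_c^\bullet(P,\R)=0$. We conclude by Proposition \ref{kunneth}(ii).
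\end{proof}

\begin{cor}\label{nbhd}
Let $X$ be an affine variety.
\begin{enumerate}
\item Every compact semialgebraic set $A\subset\Xan$ has a basis of paracompact open neighbourhoods $W$ such that $H^{p,q}(W)\to H^{p,q}(A)$ is bijective for all $p,q$.
\item There is a compact set $A\subset\Xan$ such that $H^{p,q}(\Xan)\to H^{p,q}(A)$ is bijective for all $p,q$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $g=(g_1,\dots,g_m)$ consist of generators of $\OO(X)$ and of the functions defining $A$. The map $|g|\colon\Xan\to\R^m_{\ge0}$ is proper, and $A$ is the preimage of $P:=|g|(A)$. The image of $|g|$ is real semialgebraic, by the Bieri--Groves theorem applied to the intersections of $X$ with the torus orbits of $\A^m$. Hence so is $P$.

Put $\rho:=\operatorname{dist}(|g|,P)$. The sets $W_\varepsilon:=\{\rho<\varepsilon\}$ are $\sigma$-compact and form a basis of neighbourhoods of $A$. For small $\varepsilon$, Theorem \ref{tame} gives $H^{p,q}(\{\rho\le b\})\cong H^{p,q}(A)$ for all $0\le b<\varepsilon$. Exhaust $W_\varepsilon$ by a sequence of these compact sets. The cohomology groups form a constant projective system, so $\varprojlim^1$ vanishes and (i) follows. For (ii) use $\rho=\max_i|g_i|$ and large $b$ in the same way.
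\end{proof}

\section{A uniform Poincar\'e lemma on Berkovich spaces}\label{secmain}

\subsection{Acyclic domains}

In this subsection and the next all questions are local, so in proofs we take varieties to be affine. We abbreviate
\[
H_T^{p,q}(U,t):=\bigoplus_{I\subset\{1,\dots,t\}}H_T^{p-|I|,q}(U).
\]

\begin{defn}
Let $\cU$ be an affine lift of $U$, and let $r_1,\dots,r_t>0$ be multiplicatively independent modulo $|K^\times|$. There is a unique point $y$ of $(\cU_K\times\G_m^t)^{\an}$ over $\eta_U$ with $|T_i|=r_i$. It is given by $|\sum g_\nu T^\nu|=\max_\nu|g_\nu(\eta_U)|r^\nu$. We call $y$ a \emph{standard point}.
\end{defn}

\begin{lem}\label{standard}
Let $y$ be a standard point. Let $U'$ run over the dense open subsets of $U$, and $P$ over the closed boxes around $r$ with endpoints in $|K^\times|$. Then the sets $\tube{U'}\times\T(P)$ are cofinal in $\Sa(y)$. Their cohomology is $H_T^{p,q}(U',t)$, compatibly with restriction.
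\end{lem}
\begin{proof}
Let $g=\sum g_\nu T^\nu$ be a non-zero regular function. For small $U'$ each $|g_\nu|$ is constant on $\tube{U'}$. One term strictly dominates at $y$, hence on $\tube{U'}\times\T(P)$ for small $P$. So $|g|=|c||T^\nu|$ there, with $c\in K^\times$. Two such monomials which agree at $r$ are equal. Thus for small $U'$ and $P$ an inequality $|g|\le|h|$ holds everywhere or nowhere on $\tube{U'}\times\T(P)$. This proves cofinality. The cohomology is given by Propositions \ref{kunneth}(ii) and \ref{gersten}.
\end{proof}

\begin{rem}\label{hensel}
The small members of $\Sa(x)$ and their cohomology do not change if we replace $X$ by a locally closed subvariety whose analytification contains $x$. So we may assume that $x$ lies over the generic point. Then $L:=K(X)$ is a valued field with residue field $\kappa_x$. We may further replace $L$ by a finite subextension of its henselization $L^h$, since the corresponding \'etale map is a local isomorphism at the given point \cite[Theorem 3.4.1]{Ber93}.

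Let $U$ have an affine lift $\cU$ and let $k(U)\subset\kappa_x$. By Hensel's lemma $\Spec\kappa_x\to U$ lifts to a point of $\cU$ over the valuation ring of $L^h$. Choose also $t=t(x)$ elements of $L^\times$ whose values are independent modulo $|K^\times|$. After the above replacements we obtain a morphism $X\to\cU_K\times\G_m^t$ which maps $x$ to a standard point.
\end{rem}

\begin{prop}\label{structure}
Let $x\in\Xan$ and $A_0\in\Sa(x)$. There is a smooth $k$-variety $U_0$ of dimension $s(x)$ with $k(U_0)\subset\kappa_x$ and with the following property. There is an inclusion preserving family of sets $A_U\in\Sa(x)$ contained in $A_0$, indexed by the dense open subsets $U\subset U_0$, such that
\[
H^{p,q}(A_U)\cong H_T^{p,q}(U,t(x)),
\]
compatibly with restriction.
\end{prop}
\begin{proof}
We use induction on $n:=\dim X$. We may assume that $x$ lies over the generic point, and we put $L:=K(X)$ and $d:=s(x)+t(x)\le n$.

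Suppose that $d=n$. Then $\kappa_x/k$ is finitely generated, and $|L^\times|/|K^\times|$ is finitely generated and torsion free. Apply Remark \ref{hensel} with $k(U)=\kappa_x$ and with elements whose values form a basis of this group. Put $Y:=\cU_K\times\G_m^{t(x)}$. The extension $L/K(Y)$ is finite and immediate. By the generalized stability theorem \cite[Theorem 1.1]{Kuh}, the field $K(Y)$ is defectless. Hence $L\subset K(Y)^h$, and we conclude by Remark \ref{hensel} and Lemma \ref{standard}.

From now on let $d<n$.

\emph{Step 1: a fibration in curves.} Choose $f_1,\dots,f_n\in L$ such that $f_1,\dots,f_{s(x)}$ have algebraically independent residues and the next $t(x)$ elements have independent values modulo $|K^\times|$. Add to $(f_i)$ a separating transcendence basis multiplied by a small general constant. This preserves the two properties and achieves $df_1\wedge\dots\wedge df_n\ne0$. After shrinking $X$, the map $(f_1,\dots,f_n)$ is \'etale. Consider the smooth curve $(f_1,\dots,f_{n-1})\colon X\to\A^{n-1}$, and let $M\subset L$ be the function field of the base.

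Extend the absolute value of $M$ to a separable closure $M^s$. Let $\mathfrak G$ be the decomposition group and $C$ the completion of $M^s$, which is algebraically closed. Let $X_C$ be the fibre over $C$, a smooth affine curve, and let $\bar x\in X_C^{\an}$ lie over $x$. The fields $C$ and $\HH(\bar x)$ have the same invariants $s$ and $t$. So $\HH(\bar x)/C$ is immediate, and $\bar x$ is of type $1$ or $4$. For each non-zero $g\in\OO(X)$ there is then $c\in C$ with $|g-c|<|c|$ at $\bar x$, so $|g|$ is constant near $\bar x$. Hence the preimage of $A_0$ is a neighbourhood of $\bar x$.

\emph{Step 2: a disc in the geometric fibre.} There is a rational function $u$ on $X_{M^s}$ which defines a local isomorphism to $\A_C^{1,\an}$ at $\bar x$. In type $1$ take $u=f_n$. In type $4$, the point $\bar x$ lies in an open disc by semistable reduction. Let $\tau$ be a coordinate on this disc, and choose $u$ such that $|(u-\tau)(\bar x)|$ is smaller than the radius of $\bar x$. Then $u$ is a coordinate on a smaller disc around $\bar x$.

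We shrink $X$ so that $u$ is regular. After an affine change of $u$ over $M^s$, there is an affinoid neighbourhood $D$ of $\bar x$ which lies over $A_0$ and is mapped by $u$ isomorphically onto $\E_C$. By the Gerritzen--Grauert theorem and the density of $M^s$ in $C$, the set $D$ is a finite union of sets defined by weak inequalities between regular functions on $X_{M^s}$. We include bounds for generators of $\OO(X)$ among these inequalities.

Two closed discs in $X_C^{\an}$ are nested or disjoint, since otherwise their union would be compact and open in an affine curve. Moreover $D$ is stable under an open subgroup of $\mathfrak G$. Hence every $\mathfrak G$-conjugate of $D$ is equal to $D$ or disjoint from $D$.

\emph{Step 3: spreading out the disc.} Let $M_2/M$ be a finite Galois extension over which $u$ and the inequalities are defined. Let $G$ be its group, $G_0\subset G$ the image of $\mathfrak G$, and $G_1\subset G_0$ the stabilizer of $D$. Let $Y_2$ be the corresponding $G$-torsor over a small dense open subset of $\A^{n-1}$, and put $Y_1:=Y_2/G_1$ and $X_i:=X\times_{\A^{n-1}}Y_i$. The absolute value of $M^s$ defines points $y_i\in Y_i^{\an}$, and $G_0$ is the stabilizer of $y_2$. Our inequalities define a closed semialgebraic set $\mathcal D\subset X_2^{\an}$, which is proper over $Y_2^{\an}$.

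For a point $b$ of $Y_2$ with values in an algebraically closed valued field, we regard the fibre $\mathcal D_b$ as a set of points of $X$. Consider the following first order conditions on $b$.
\begin{enumerate}[label=(\alph*)]
\item The function $u(\cdot,b)$ maps $\mathcal D_b$ bijectively onto the closed unit disc.
\item $\mathcal D_b\subset A_0$.
\item $\mathcal D_{\sigma b}=\mathcal D_b$ for $\sigma\in G_1$, and $\mathcal D_{\sigma b}\cap\mathcal D_b=\emptyset$ for $\sigma\in G_0\setminus G_1$.
\end{enumerate}
By Step 2 they hold for the tautological $C$-point, which lies over $y_2$. By Remark \ref{QE} they hold on some $B_2\in\Sa(y_2)$. We may assume that $B_2$ is $G_0$-invariant and disjoint from $\sigma B_2$ for $\sigma\notin G_0$. Let $B_1\in\Sa(y_1)$ be its image.

\emph{Step 4: comparison with the base.} Let $B\in\Sa(y_1)$ be contained in $B_1$. Let $B'\subset B_2$ be its preimage and $\mathcal D'$ the part of $\mathcal D$ over $B'$. Let $A(B)$ be the image of $\mathcal D'$ in $\Xan$. Then $A(B)\in\Sa(x)$, and $A(B)\subset A_0$ by (b). By (c) and the choice of $B_2$, the set $\mathcal D'$ is $G_1$-invariant, and the map from $\mathcal D'/G_1\subset X_1^{\an}$ to $A(B)$ is bijective on $K$-points. By (a) so is the map $\mathcal D'\to B'\times\E$. Lemma \ref{descent} and Proposition \ref{kunneth}(i) give
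\[
H^{p,q}(A(B))\cong H^{p,q}(\mathcal D')^{G_1}\cong H^{p,q}(B')^{G_1}\cong H^{p,q}(B).
\]
The middle map is the pullback along the equivariant projection $\mathcal D'\to B'$. All three maps are compatible with shrinking $B$.

Let $x_1\in X_1^{\an}$ be the image of $\bar x$. The extension $\HH(x_1)/\HH(x)$ is separable because $X_1\to X$ is \'etale, and purely inseparable by Lemma \ref{descent}(ii). Hence $M\subset\HH(y_1)\subset\HH(x)$. So $\kappa_{y_1}\subset\kappa_x$, and $y_1$ has the same invariants $s$ and $t$ as $x$. The induction hypothesis for $(y_1,B_1)$ gives a family $(B_U)$, and we put $A_U:=A(B_U)$.
\end{proof}

\begin{thm}[Poincar\'e lemma with acyclic domains]\label{main}
Let $X$ be a variety over $K$, let $V\subset\Xan$ be open and let $x\in V$. There is a smooth $k$-variety $U_0$ of dimension $s(x)$ with $k(U_0)\subset\kappa_x$ and with the following property. For every dense open $U\subset U_0$ there is a paracompact open neighbourhood $W\subset V$ of $x$ such that
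\[
H^{p,q}(W)\cong\bigoplus_{I\subset\{1,\dots,t(x)\}}H_T^{p-|I|,q}(U)\qquad\text{for all }p,q.
\]
In particular every $d''$-closed $(p,q)$-form on $W$ is $d''$-exact on $W$ if $q>\min(p,s(x))$ or $p>s(x)+t(x)$.
\end{thm}
\begin{proof}
Choose $A_0\in\Sa(x)$ inside $V$, and apply Corollary \ref{nbhd}(i) to the set $A_U$ of Proposition \ref{structure}. The last statement follows from \eqref{range}.
\end{proof}

\begin{rem}
By \cite[Theorem 3.4.1]{Ber93} and Krasner's lemma, a smooth $K$-analytic space without boundary is locally isomorphic to an open subset of the analytification of a variety. So Theorem \ref{main} and the results of the next subsection apply to the points of such spaces as well.
\end{rem}

\subsection{The points at which the uniform Poincar\'e lemma holds}

\begin{defn}
Let $q\ge1$.
\begin{enumerate}
\item The \emph{uniform Poincar\'e lemma} holds at $x\in\Xan$ in bidegree $(p,q)$ if every open neighbourhood $V$ of $x$ contains an open neighbourhood $W$ of $x$ on which all $d''$-closed forms in $\mathscr{A}^{p,q}(V)$ become exact.
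\item A finitely generated extension $\kappa/k$ is \emph{$(p,q)$-trivial} if every smooth variety $U$ with function field $\kappa$ has a dense open subset $U'$ such that $H_T^{p,q}(U)\to H_T^{p,q}(U')$ is zero.
\end{enumerate}
\end{defn}

By Corollary \ref{nbhd}(i), the first condition means that every $A\in\Sa(x)$ contains some $A'\in\Sa(x)$ such that $H^{p,q}(A)\to H^{p,q}(A')$ is zero. Restriction of Chow groups is surjective. So $\kappa$ is $(q,q)$-trivial if and only if $\CH^q(U)_\R=0$ for some smooth $U$ with function field $\kappa$.

\begin{thm}\label{criterion}
Let $X$ be a variety and $q\ge1$. The uniform Poincar\'e lemma holds at $x\in\Xan$ in bidegree $(p,q)$ if and only if every finitely generated subextension of $\kappa_x/k$ is $(p-i,q)$-trivial for $0\le i\le t(x)$.
\end{thm}
\begin{proof}
The condition is sufficient by Proposition \ref{structure}. Conversely, suppose that the lemma holds at $x$, and let $\kappa\subset\kappa_x$ be finitely generated. By Remark \ref{hensel} we may assume that there is a morphism $f\colon X\to Y=\cU_K\times\G_m^{t(x)}$ with $k(U)=\kappa$ such that $y:=f(x)$ is a standard point. By Lemma \ref{standard} it suffices to prove the uniform Poincar\'e lemma at $y$.

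Let $B\in\Sa(y)$. Choose $A\in\Sa(x)$ with $f(A)\subset B$ such that $H^{p,q}(B)\to H^{p,q}(A)$ is zero. The fibre of $A$ over $y$ is not empty. By Remark \ref{QE} it has a point over the algebraic closure of the valued field $K(Y)$. After shrinking $Y$ we thus find a finite cover $Y'\to Y$ as in Lemma \ref{descent}(i), with group $G$, a point $y'$ over $y$, and a $Y$-morphism $g\colon Y'\to X$ with $g(y')\in A$.

Choose $B'\in\Sa(y')$ inside $g^{-1}(A)$, invariant under the stabilizer of $y'$ and disjoint from its other $G$-translates. Its image $B''$ belongs to $\Sa(y)$ and lies in $B$. By Lemma \ref{descent}(i) the map $H^{p,q}(B'')\to H^{p,q}(B')$ is injective. The map $H^{p,q}(B)\to H^{p,q}(B')$ factors through $H^{p,q}(A)$, so it is zero. Hence $H^{p,q}(B)\to H^{p,q}(B'')$ is zero.
\end{proof}

We now make the condition explicit. Say that $k$ has property $(Z_q)$ if there is a $q$-dimensional $k$-variety all of whose dense open subsets $U$ satisfy $\CH_0(U)_\R\ne0$.

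\begin{rem}\label{Zq}
\begin{enumerate}
\item If $k$ is not algebraic over a finite field, then every non-zero abelian variety over $k$ has infinite rank \cite[Theorem 10.1]{FJ}. So $\Pic(U)_\R$ is infinite dimensional for every smooth curve $U$ of positive genus, and $(Z_1)$ holds.
\item If $k$ has infinite transcendence degree over its prime field, then $(Z_q)$ holds for all $q\ge1$. We recall the standard argument. Let $Y$ be the $q$-th power of an elliptic curve, ordinary if $\operatorname{char}k>0$. Suppose that $\CH_0(U)_\R=0$ for a dense open $U\subset Y$. By \cite[Proposition 1]{BS}, a non-zero multiple of the diagonal is rationally equivalent to a sum of cycles on $Z\times Y$ and $Y\times Z$, for a divisor $Z$. So the identity of $H^q(Y)$ is a sum of maps factoring through $H^q(Z')$ and $H^{q-2}(Z')(-1)$, where $Z'$ is a smooth projective alteration of $Z$. These groups have no part of Hodge type $(q,0)$, respectively of crystalline slope zero, while $H^q(Y)$ has such a part.
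\end{enumerate}
\end{rem}

\begin{lem}\label{nontrivial}
If $k$ has property $(Z_q)$ and $p>q\ge1$, then $k(T_1,\dots,T_p)$ is not $(p,q)$-trivial.
\end{lem}
\begin{proof}
By induction on $p$ we construct a dense open $U\subset\A^p$ such that $H_T^{p,q}(U)\to H_T^{p,q}(U')$ is non-zero for all dense open $U'\subset U$.

Let $p=q+1$. Choose a hypersurface $Z\subset\A^p$ birational to a variety as in $(Z_q)$, and put $U:=\A^p\setminus Z$. The summands of $C^{p,\bullet}(\A^p)$ indexed by points of $Z$ form a subcomplex, whose $p$-th cohomology is $\CH_0(Z)_\R$. Since $\CH_0(\A^p)=0$, the boundary map $H_T^{p,q}(U)\to\CH_0(Z)_\R$ is surjective. The closure $Z'$ of $U\setminus U'$ does not contain $Z$. The surjection $H_T^{p,q}(U)\to\CH_0(Z\setminus Z')_\R\ne0$ factors through $H_T^{p,q}(U')$, as required.

Suppose that $U$ works for $p$. We show that $U\times\G_m$ works for $p+1$. By Propositions \ref{kunneth} and \ref{gersten}, restriction from $U\times\A^1$ to $U\times\G_m$ is injective in all bidegrees. So the boundary map $H_T^{p+1,q}(U\times\G_m)\to H_T^{p,q}(U)$ along $U\times\{0\}$ is surjective. Let $O\subset U\times\G_m$ be a dense open subset. The closure of its complement meets $U\times\{0\}$ in the complement of a dense open subset $U'$. The non-zero map $H_T^{p+1,q}(U\times\G_m)\to H_T^{p,q}(U')$ factors through $H_T^{p+1,q}(O)$.
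\end{proof}

\begin{thm}\label{classification}
Suppose that $k$ is not algebraic over a finite field. For a variety $X$ and $x\in\Xan$ the following are equivalent.
\begin{enumerate}
\item The point $x$ has a basis of open neighbourhoods on which every $d''$-closed $(p,q)$-form with $q\ge1$ is exact.
\item The uniform Poincar\'e lemma holds at $x$ in the bidegrees $(1,1)$ and $(2,1)$.
\item Every finitely generated subextension of $\kappa_x/k$ is isomorphic to $k$ or $k(T)$.
\end{enumerate}
In particular $\Xan$ has no basis of acyclic open sets if $\dim X\ge2$.
\end{thm}
\begin{proof}
Clearly (i) implies (ii). Assume (ii). By Theorem \ref{criterion} and Lemma \ref{nontrivial}, $\kappa_x$ does not contain $k(T_1,T_2)$. By Theorem \ref{criterion} and Remark \ref{Zq}(i), it contains no function field of a curve of positive genus. This is (iii). Assume (iii). Then in Theorem \ref{main} we can take for $U$ a point or an open subset of $\A^1$, and (i) follows from \eqref{range}. Finally, $\Xan$ always has points with $s(x)=\dim X$.
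\end{proof}

For large residue fields we can treat each bidegree separately. The next result covers all bidegrees outside the vanishing range of Theorem \ref{main}.

\begin{cor}
Suppose that $k$ has infinite transcendence degree over its prime field. Let $x\in\Xan$ and $p\le s(x)+t(x)$, and put $m:=\min(p,s(x))$.
\begin{enumerate}
\item For $1\le q<m$ the uniform Poincar\'e lemma fails at $x$ in bidegree $(p,q)$.
\item For $q=m\ge1$ it holds if and only if every finitely generated subextension of $\kappa_x/k$ is the function field of a smooth variety $U$ with $\CH^q(U)_\R=0$. In this case $x$ has a basis of open neighbourhoods $W$ with $H^{p,q}(W)=0$.
\end{enumerate}
\end{cor}
\begin{proof}
We have $0\le p-m\le t(x)$. So (i) follows from Theorem \ref{criterion} with $i=p-m$, Remark \ref{Zq}(ii) and Lemma \ref{nontrivial}. In (ii), by \eqref{range} only the term with $p-i=q$ contributes in Theorems \ref{criterion} and \ref{main}.
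\end{proof}

\begin{thm}\label{finitefield}
Suppose that $k$ is algebraic over a finite field.
\begin{enumerate}
\item Every point $x\in\Xan$ has a basis of open neighbourhoods $W$ such that $H^{p,q}(W)=0$ for all $q\ge1$ with $p\le1$ or $q\ge s(x)$. In particular points with $s(x)\le1$ have a basis of acyclic neighbourhoods.
\item The uniform Poincar\'e lemma holds in all bidegrees $(q,q)$ with $q\ge1$ at all points of all $K$-varieties if and only if all Chow groups of all $k$-varieties have finite rank.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{main} and \eqref{range}, for (i) we need $\Pic(U)_\R=0$ and $\CH_0(U)_\R=0$ for small $U$ of positive dimension. The $k$-points of an abelian variety are torsion and N\'eron--Severi groups are finitely generated. So $\Pic(U)_\R$ is finite dimensional, and it vanishes after shrinking $U$. If $U$ is affine, every closed point lies on an affine curve, and the zero cycles on such a curve are torsion modulo rational equivalence.

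Every finitely generated extension of $k$ occurs as some $\kappa_x$. By Theorem \ref{criterion}, the first condition in (ii) therefore says that every $k$-variety has a smooth dense open subset $U$ with $\CH^q(U)_\R=0$ for all $q\ge1$. This implies finite rank, by the localization sequence and noetherian induction. For the converse remove the supports of finitely many generators.
\end{proof}

\subsection{Finite dimensionality of the Dolbeault cohomology}

With these neighbourhoods at hand, the Mayer--Vietoris strategy of \cite[Section 3]{Jel16} can be carried over to $\Xan$.

\begin{lem}\label{hzero}
For every smooth $k$-variety $U$ the space $H_T^{p,0}(U)$ is finite dimensional.
\end{lem}
\begin{proof}
Let $U'\to U$ be a dominant morphism of smooth varieties. The map $K_T^p(k(U))\to K_T^p(k(U'))$ is injective, as in Lemma \ref{lemF}(ii). It maps $H_T^{p,0}(U)$ into $H_T^{p,0}(U')$. Indeed, the morphism locally lifts to the formal completions of lifts, hence to the tubes, and we can apply Proposition \ref{gersten}.

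We use induction on $p$, the case $p=0$ being clear. By \cite[Theorem 4.1]{dJ96} we may assume that $U$ is open in a smooth projective variety $Y$. The residue along a divisor $Z\subset Y\setminus U$ maps $H_T^{p,0}(U)$ to $H_T^{p-1,0}(Z^\circ)$ for a smooth dense open $Z^\circ\subset Z$. The common kernel of these finitely many maps is $H_T^{p,0}(Y)$. We show that it is zero.

Let $\alpha\in H_T^{p,0}(Y)$. After a further alteration, $\alpha$ is a combination of symbols of functions which are invertible outside a strict normal crossings divisor. Let $v$ be a valuation of $k(Y)/k$ with centre $z\in Y$, and let $T_1,\dots,T_e$ be local equations of the components through $z$. Then $\alpha=\sum_I\{T_I\}\alpha_I$, where $\alpha_I$ is a combination of symbols of length $p-|I|$ in units at $z$. For $|I|<p$ the element $\alpha_I$ vanishes at $v$. For $|I|=p$ it is a real number, equal up to sign to an iterated residue of $\alpha$, and hence zero. Thus $\alpha$ vanishes at every $v$.
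\end{proof}

\begin{prop}\label{mv}
Let $X$ be a variety and $p,q\ge0$. Suppose that the uniform Poincar\'e lemma holds at all points of $\Xan$ in the bidegrees $(p,j)$ with $1\le j\le q$. Then $H^{p,q}(\Xan)$ is finite dimensional.
\end{prop}
\begin{proof}
By Mayer--Vietoris for a finite affine cover we may assume that $X$ is affine. We use the classical argument for cohomologically locally connected spaces. By induction on $j\le q$ we show that $H^{p,j}(A')\to H^{p,j}(A)$ has finite rank whenever $A'$ is a compact neighbourhood of a compact set $A$. By Corollary \ref{nbhd}(ii) this suffices.

Fix $A'$. Call a compact set $B$ \emph{small} if it has a compact neighbourhood $B'\subset A'$ such that $H^{p,j}(A')\to H^{p,j}(B')$ has finite rank. Every interior point of $A'$ has a small neighbourhood. For $j>0$ this is the hypothesis, and for $j=0$ it follows from Theorem \ref{main} and Lemma \ref{hzero}.

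Let $B_1,B_2$ be small, and let $B_i''$ be a compact neighbourhood of $B_i$ in the interior of $B_i'$. The classes in $H^{p,j}(A')$ which vanish on $B_1'$ and $B_2'$ form a subspace of finite codimension. On $B_1'\cup B_2'$ they come from $H^{p,j-1}(B_1'\cap B_2')$. By induction this group has finite dimensional image in $H^{p,j-1}(B_1''\cap B_2'')$. So their restrictions to $B_1''\cup B_2''$ span a finite dimensional space. Hence $B_1\cup B_2$ is small, and by compactness so is $A$.
\end{proof}

\begin{thm}\label{finite}
\begin{enumerate}
\item For every variety $X$ over $K$, the space $H^{p,q}(\Xan)$ is finite dimensional if $p=0$ or $q=0$.
\item If $k$ is algebraic over a finite field, the same holds for $p=1$ and all $q$.
\item If $k$ is not algebraic over a finite field, then for every $n\ge1$ there is an abelian variety $X$ of dimension $n$ such that $H^{p,q}(\Xan)$ is infinite dimensional for all $1\le p,q\le n$.
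\end{enumerate}
\end{thm}
\begin{proof}
The hypothesis of Proposition \ref{mv} is empty for $q=0$. It holds for $p=0$ by Theorem \ref{main}, which recovers \cite[Theorem 4.9]{Jel16}. In case (ii) it holds by Theorem \ref{finitefield}(i).

For (iii) let $E$ be an elliptic curve with good reduction $\widetilde E$. By Proposition \ref{gersten} and Remark \ref{Zq}(i), $H^{1,1}(E^{\an})=\Pic(\widetilde E)_\R$ is infinite dimensional. This example is due to Jell \cite{Jel19}. Let $X$ be the product of $E$ with $n-1$ copies of a Tate curve $\G_m/c^\Z$, and put $P:=(\R_{>0}/|c|^\Z)^{n-1}$. The symbols $\{T_I\}$ descend to $\Xan$, so the proof of Proposition \ref{kunneth}(ii) applies to the map $\Xan\to E^{\an}\times P$. It shows that $H^{p,q}(\Xan)$ contains
\[
H^{1,1}(E^{\an})\otimes\Lambda^{p-1}\R^{n-1}\otimes H^{q-1}(P,\R).\qedhere
\]
\end{proof}

\end{document}
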